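\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\newtheorem*{dls}{Dynamical Lang--Siegel Problem}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\la}{\lambda}
\newcommand{\mult}{\operatorname{mult}}

\title{The dynamical Lang--Siegel problem for points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Silverman proved that an infinite orbit of a rational function cannot approach a non-exceptional algebraic point at a rate comparable to its height. We prove this in every dimension, for generic orbits of endomorphisms with arithmetic degree greater than one. For arbitrary infinite orbits of polarized endomorphisms we prove it at all non-periodic points.
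\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{The dynamical Lang--Siegel problem}
Let $X$ be a projective variety of dimension $N\geq 1$ over a number field $K$, and let $h\geq 1$ be a Weil height attached to a very ample divisor $H$. For a closed subscheme $Y$ of $X$ and a place $v$ of $K$, the local height $\la_{Y,v}$ is, up to a bounded function, minus the logarithm of the $v$-adic distance to $Y$. The following problem is \cite[Question 1.1(2)]{Mat23}. A version in terms of coordinates appears in \cite[Conjecture 21.4]{Survey}.

\begin{dls}
Let $f:X\to X$ be a surjective endomorphism, let $x\in X(K)$, and let $S$ be a finite set of places. For which $Y$ do we have
\begin{equation}\label{eqLS}
\lim_{n\to\infty}\frac{\sum_{v\in S}\la_{Y,v}(f^n(x))}{h(f^n(x))}=0\ ?
\end{equation}
\end{dls}

Call a point $y$ \emph{exceptional} if $f^{-\ell}(y)=\{y\}$ for some $\ell\geq 1$. When $X=\PP^1$ and $\deg f\geq 2$, Silverman \cite[Theorem E]{Sil93} proved \eqref{eqLS} for every infinite orbit and every $Y$ that contains no exceptional point. Over $\Q$ it follows that the numerator and the denominator of $f^n(x)$ have asymptotically the same number of digits, unless $0$ or $\infty$ is exceptional.

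We study the problem for zero-dimensional $Y$ in a variety of any dimension.

\subsection{Main results and earlier work}
We need some terminology. A sequence of points is \emph{generic} if each proper closed subset contains only finitely many of its terms. The dynamical Mordell--Lang conjecture predicts that all Zariski dense orbits are generic. The \emph{arithmetic degree} of $x$ is $\alpha_f(x)=\lim h(f^n(x))^{1/n}$. The endomorphism $f$ is \emph{polarized} if $f^*A\sim dA$ for an ample divisor $A$ and an integer $d\geq 2$. More generally, it is \emph{int-amplified} \cite{Meng} if $f^*A-A$ is ample for some ample $A$. For such maps every infinite orbit has $\alpha_f(x)>1$, and there are only finitely many exceptional points (Remark \ref{remfinite} recalls why when $X$ is smooth).

Our main theorem says that, for generic orbits, no new obstruction appears in higher dimension.

\begin{thm}\label{thmmain}
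Let $f$ be a surjective endomorphism of a smooth projective variety $X$ over $K$. Let $x,y\in X(K)$ with $\alpha_f(x)>1$. Suppose that, for some place $v$ and some $\delta>0$, the set
$$\{f^n(x)\mid \la_{y,v}(f^n(x))\geq \delta\, h(f^n(x))\}$$
is Zariski dense. Then $f$ is int-amplified and $y$ is exceptional.

In particular, if the orbit of $x$ is generic, then \eqref{eqLS} holds for every zero-dimensional $Y$ that contains no exceptional point.
\end{thm}

The next two theorems do not assume that the orbit is generic.

\begin{thm}\label{thmall}
Let $f$ be an int-amplified endomorphism of a projective variety $X$ over $K$, and let $x\in X(K)$ have infinite orbit. Then \eqref{eqLS} holds for every zero-dimensional $Y$ that contains no periodic point.
\end{thm}

\begin{thm}\label{thmsurf}
Let $f$ be a polarized endomorphism of a smooth projective surface $X$ over $K$. There is a finite set $\Sigma_f$ of periodic points, depending only on $f$, such that \eqref{eqLS} holds for every $x\in X(K)$ with Zariski dense orbit and every zero-dimensional $Y$ disjoint from $\Sigma_f$.
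\end{thm}

Example \ref{exsharp} shows that exceptional points must be excluded in Theorem \ref{thmmain}, and that ``periodic'' cannot be replaced by ``exceptional'' in Theorem \ref{thmall}. In terms of coordinates we obtain the following.

\begin{cor}\label{corcoord}
Let $f$ be an endomorphism of $\PP^N_{\Q}$ of degree at least two, and let $x\in\PP^N(\Q)$ have infinite orbit. Write $f^n(x)$ with coprime integer coordinates, and let $M_n\geq M'_n$ be the two largest of their absolute values. Suppose that none of the $N+1$ coordinate points is periodic, or that the orbit is generic and none of them is exceptional. Then $\log M'_n/\log M_n\to 1$.
\end{cor}

A polynomial endomorphism $f$ of $\A^2$ is \emph{regular} if it extends to an endomorphism of $\PP^2$. It then induces a rational function $f_\infty$ on the line at infinity, and $f_\infty$ has at most two exceptional points. For these maps Theorem \ref{thmmain} also gives a case of the problem in which $Y$ is a divisor.

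\begin{cor}\label{corplane}
Let $f$ be a regular polynomial endomorphism of $\A^2_K$ of degree at least two. Let $x\in\A^2(K)$ have a Zariski dense orbit which is unbounded at a place $v$. Let $P$ be a nonconstant polynomial over $K$ such that no point at infinity of $\{P=0\}$ is exceptional for $f_\infty$. Then
$$\lim_{n\to\infty}\frac{\log|P(f^n(x))|_v}{\log\|f^n(x)\|_v}=\deg P .$$
\end{cor}

For example, take $f(a,b)=(a^2-b^2+1,\,ab+1)$. Then $f_\infty(z)=z-1/z$ has no exceptional point. So the conclusion holds at the real place for every nonconstant $P$ and every Zariski dense orbit in $\Z^2$.

\medskip

The closest earlier results are due to Matsuzawa. Write $e_f(z)$ for the local degree of $f$ at $z$, and set
$$e(f;y)=\lim_{k\to\infty}\Big(\max_{z\in f^{-k}(y)}e_{f^k}(z)\Big)^{1/k}.$$
In \cite[Theorem 1.11]{Mat23} he proved \eqref{eqLS} for $Y=\{y\}$ under the hypothesis $e(f;y)<\alpha_f(x)$, with no genericity assumption. He deduced the conclusion of Corollary \ref{corcoord} under the corresponding hypothesis \cite[Proposition 6.1]{Mat23}. In \cite[Theorem 1.8]{Mat25} he treated generic orbits of rational maps under the same inequality.

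For an endomorphism of $\PP^N$ given by forms of degree $d$, this inequality reads $e(f;y)<d$, whereas an exceptional point has $e(f;y)=d^N$. The two thresholds agree only when $N=1$. For $N\geq 2$ the inequality can fail on a whole hypersurface. In Corollary \ref{corplane} it fails at every point at infinity. Theorem \ref{thmmain} covers the whole remaining range for generic orbits, and Theorem \ref{thmrat} gives a counterpart for rational maps.

For $\dim Y>0$, Yasufuku \cite{Yas} and Matsuzawa \cite{Mat23} obtained results that depend on Vojta's conjecture, and \cite{Mat25} contains an unconditional result that holds outside a set of times of Banach density zero. All the results of the present paper are unconditional.

\subsection{Outline of the proofs}
Put $x_n=f^n(x)$, and suppose that $\la_{y,v}(x_n)\geq\delta h(x_n)$ for infinitely many $n$. For fixed $k$, the points $x_{n-k}$ then approximate the finite scheme $f^{-k}(y)$. In \cite{Sil93,Mat23} one replaces this scheme by its support, loses a factor equal to the local degree, and applies Roth's theorem. We keep the scheme and apply the subspace theorem to the powers of its ideal. On a variety of dimension $r$, the loss is then only the $r$-th root of its multiplicity.

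The outcome is Theorem \ref{thmlift}. If a generic sequence of good approximations to $y$ lifts to rational points of a cover, then a fixed proportion of the sheets of the cover meet at one point above $y$. The proportion does not depend on the cover, so this point has bounded degree over $K$. We use this in three ways.

\smallskip
\noindent\emph{1) Arbitrary orbits.} We apply Theorem \ref{thmlift} to a subvariety in which the approximating points are generic, and to its iterated preimages. This produces iterated preimages of $y$ of bounded degree, and Northcott's theorem forces $y$ to be periodic. For integral points on curves, Siegel's theorem on iterated preimages is combined with Northcott's theorem in this way by Xie \cite[Sections 8 and 16]{Xie} and by Yang and Zheng \cite{YZ}. Here Theorem \ref{thmlift} takes the place of Siegel's theorem, in any dimension and without integrality.

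\smallskip
\noindent\emph{2) Generic orbits.} We measure the points $x_{n-k}$ with the divisor $(f^k)^*H+\lfloor\alpha_f(x)^k\rfloor H$. One term of its volume shows that $f$ is int-amplified. Another shows that $f$ is totally ramified along the cycle of $y$.

\smallskip
\noindent\emph{3) Zariski dense orbits.} If the local degree along the cycle of $y$ is small, good approximations come in arbitrarily long runs. They are then Zariski dense, and Theorem \ref{thmmain} applies.

\subsection{Remaining problems}
Apart from Corollary \ref{corplane}, we do not treat subschemes of positive dimension. We also do not prove that $\Sigma_f$ can be taken to be the set of exceptional points, nor that ``generic'' can be replaced by ``Zariski dense'' in the last assertion of Theorem \ref{thmmain}. Both would follow from the dynamical Mordell--Lang conjecture. Like Silverman's theorem, our results are ineffective.

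\subsection{Organization}
Part 1 contains no dynamics. Section \ref{secprelim} collects standard facts, and Section \ref{seclift} proves the theorem on covers. In Part 2, Sections \ref{secall}, \ref{secgen} and \ref{secdense} treat the three cases above, and Section \ref{seccoord} proves the corollaries.

\part{Approximation on finite covers}

\section{Local heights and multiplicities}\label{secprelim}

Varieties are geometrically integral. Closed subsets, fibers and components are taken over $\Kb$. We normalize the absolute values of $K$ so that $\sum_v\log\max_i|a_i|_v$ is the absolute logarithmic height on projective space. We fix a place $v$ and an extension of $|\cdot|_v$ to $\Kb$, and we write $\la_Y$ for $\la_{Y,v}$.

\subsection{Local heights}
We refer to \cite{Sil87}. Let $W$ be a projective variety. A closed subscheme $Y$ of $W_{\Kb}$ with ideal $I_Y$ has a local height $\la_Y:W(\Kb)\to\R\cup\{+\infty\}$. It is bounded below and well defined up to a bounded function. The following hold up to bounded functions.
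\begin{enumerate}
\item[(H1)] If $I_{Y'}\subseteq I_Y^t$, then $\la_{Y'}\geq t\la_Y$. If $I_Y^t\subseteq I_{Y'}$, then $\la_{Y'}\leq t\la_Y$.
\item[(H2)] We have $\la_{Y\cap Y'}=\min\{\la_Y,\la_{Y'}\}$ and $\la_\emptyset=0$. If $Y$ and $Y'$ are disjoint, then $\la_{Y\cup Y'}=\max\{\la_Y,\la_{Y'}\}$.
\item[(H3)] For a morphism $\pi:W'\to W$ we have $\la_Y\circ\pi=\la_{\pi^{-1}(Y)}$, where $\pi^{-1}(Y)$ is the scheme-theoretic preimage.
\end{enumerate}

We write $z_n\to q$ if $\la_q(z_n)\to\infty$. This is convergence in the $v$-adic topology. It is preserved by morphisms, and it implies that $\la_Y(z_n)$ is bounded whenever $q\notin Y$.

\begin{rem}\label{remred}
If $Y$ is zero-dimensional, then $\la_Y\leq t\max_{y\in Y}\la_y+O(1)$ for some $t$. Replacing $K$ by a finite extension multiplies local heights by positive constants. So it suffices to prove \eqref{eqLS} when $S=\{v\}$ and $Y$ is a reduced $K$-rational point.
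\end{rem}

\subsection{The subspace theorem}
We use the theorem of Schmidt and Schlickewei at one place; see \cite[Section 7.2]{BG}.

\begin{thm}\label{thmsub}
Let $l_1,\dots,l_M$ be linearly independent linear forms in $M$ variables with coefficients in $\Kb$. For all $a\in\PP^{M-1}(K)$ outside a finite union of hyperplanes,
$$\sum_{i=1}^M-\log\frac{|l_i(a)|_v}{\max_j|a_j|_v}\leq (M+1)\,h_{\PP^{M-1}}(a).$$
\end{thm}

\subsection{Multiplicities}
Let $W$ have dimension $r$, let $Y$ be a zero-dimensional subscheme, and let $q\in Y$. Denote by $Y_q$ the component of $Y$ at $q$ and by $\mathfrak a\subset\sO_{W_{\Kb},q}$ its ideal. The Samuel multiplicity $e(Y_q)$ is defined by
\begin{equation}\label{eqsamuel}
\dim_{\Kb}\big(\sO_{W_{\Kb},q}/\mathfrak a^t\big)=e(Y_q)\,\frac{t^r}{r!}+O(t^{r-1}).
\end{equation}

Let $\pi:W\to V$ be a surjective morphism of projective varieties which is finite over a neighborhood of a point $y$, and put $Y=\pi^{-1}(y)$. By \cite[Example 4.3.6]{Ful},
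\begin{equation}\label{eqproj}
\sum_{q\in Y}e(Y_q)=\deg\pi\cdot\mult_yV .
\end{equation}
Here and below, $\deg\pi$ is the number of preimages of a general point.

If $W$ is smooth at $q$ and $V$ is smooth at $y$, then $e(Y_q)$ is the length of $Y_q$. This is the local degree $e_\pi(q)$. Local degrees are multiplicative under composition. Since a local Artin ring of length $e$ is killed by the $e$-th power of its maximal ideal, (H1) gives
\begin{equation}\label{eqlength}
\la_{Y_q}\leq e_\pi(q)\,\la_q+O(1).
\end{equation}

\section{Approximations that lift to a cover}\label{seclift}

The goal of this section is the following theorem.

\begin{thm}\label{thmlift}
Let $V$ be a projective variety over $K$ of dimension $r\geq1$, let $H$ be a very ample divisor on $V$, and let $y\in V(K)$. Let $\pi:W\to V$ be a surjective $K$-morphism of projective varieties, finite over a neighborhood of $y$, and put $Y=\pi^{-1}(y)$. Let $\delta>0$, and let $(z_n)$ be a generic sequence in $W(K)$ such that
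$$\la_y(\pi(z_n))\geq\delta\,h_H(\pi(z_n))-O(1).$$
Then a subsequence of $(z_n)$ converges to a point $q\in Y$ with
\begin{enumerate}
\item[(i)] $e(Y_q)\geq(\delta/4)^r\,(H^r)\,\deg\pi$;
\item[(ii)] $[K(q):K]\leq(4/\delta)^r$.
\end{enumerate}
\end{thm}

What matters is that the bound in (ii) does not involve $\pi$. We deduce the theorem from the next proposition. It is an inequality of the type proved by McKinnon and Roth \cite{MR} for points and by Ru and Wang \cite{RW} for subschemes, and its proof follows the method of Corvaja and Zannier \cite{CZ}. We give the proof because the dependence on $Y$ and $L$ is essential for us.

\begin{pro}\label{prokey}
Let $W$ be a projective variety over $K$ of dimension $r\geq 1$, let $L$ be a big and globally generated line bundle on $W$, and let $Y\subset W_{\Kb}$ be a zero-dimensional subscheme. Let $\delta>0$, and let $(z_n)$ be a generic sequence in $W(K)$ such that
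$$\la_Y(z_n)\geq\delta\,h_L(z_n)-O(1).$$
Then a subsequence of $(z_n)$ converges to a point $q\in Y$ with
$$e(Y_q)\geq(\delta/4)^r\,(L^r).$$
\end{pro}

\begin{proof}[Proof of Theorem \ref{thmlift}]
The line bundle $L=\pi^*H$ is globally generated, and $(L^r)=(H^r)\deg\pi>0$. By (H3), Proposition \ref{prokey} applies and gives a point $q$ satisfying (i).

The scheme $Y$ is defined over $K$. So all conjugates of $q$ over $K$ lie in $Y$, with the same multiplicity. As $H$ is very ample, $\mult_yV\leq(H^r)$. By \eqref{eqproj},
$$[K(q):K]\cdot e(Y_q)\leq(H^r)\deg\pi .$$
Together with (i), this gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prokey}]
The morphism defined by $L$ has finite fibers on a dense open set. Since $(z_n)$ is generic, Northcott's theorem gives $h_L(z_n)\to\infty$. By (H2), after passing to a subsequence there is a point $q\in Y$ with
\begin{equation}\label{eqone}
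\la_{Y_q}(z_n)\geq\delta\,h_L(z_n)-O(1).
\end{equation}
By (H1) we have $z_n\to q$. Let $\mathfrak a$ be the ideal of $Y_q$, and set
$$\tau=\left(\frac{(L^r)}{2\,e(Y_q)}\right)^{1/r}.$$

For a large integer $m$, put $M=\dim H^0(W,L^{\otimes m})$ and $t=\lfloor\tau m\rfloor$. Since $L$ is nef and big, $M=(L^r)m^r/r!+O(m^{r-1})$. Let $E\subseteq H^0(W_{\Kb},L^{\otimes m})$ be the subspace of sections whose germ at $q$ lies in $\mathfrak a^tL^{\otimes m}$. By \eqref{eqsamuel} and the choice of $\tau$, its dimension $M'$ satisfies
\begin{equation}\label{eqhalf}
M'\geq\big(\tfrac12-o(1)\big)M\qquad(m\to\infty).
\end{equation}

Fix $m$ such that $M'$ and $t$ are positive. A $K$-basis $\sigma_1,\dots,\sigma_M$ of $H^0(W,L^{\otimes m})$ defines a morphism $\phi:W\to\PP^{M-1}$ whose image lies in no hyperplane. For a nonzero section $s$ over $\Kb$, put
$$\la_s(z)=-\log\frac{|s(z)|_v}{\max_j|\sigma_j(z)|_v}.$$
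This is a local height for the divisor of $s$. So it is bounded below, and by (H1) we have $\la_s\geq t\la_{Y_q}-O(1)$ if $s\in E$.

Extend a basis of $E$ to a basis $s_1,\dots,s_M$ of $H^0(W_{\Kb},L^{\otimes m})$, and view the $s_i$ as linear forms on $\PP^{M-1}$. The preimage under $\phi$ of a hyperplane is a proper closed subset of $W$, so it contains only finitely many $z_n$. Hence Theorem \ref{thmsub} gives, for all large $n$,
$$M't\,\la_{Y_q}(z_n)-O(1)\leq\sum_{i=1}^M\la_{s_i}(z_n)\leq(M+1)\,m\,h_L(z_n)+O(1).$$
Divide by $h_L(z_n)$, let $n\to\infty$, and use \eqref{eqone}. We get
$$\delta\leq\frac{(M+1)m}{M't}.$$
Now let $m\to\infty$. By \eqref{eqhalf},
$$\delta\leq\frac{2}{\tau}\leq4\left(\frac{e(Y_q)}{(L^r)}\right)^{1/r},$$
which is the required inequality.
\end{proof}

\part{Orbits}

In this part $X$ is a projective variety over $K$ of dimension $N\geq1$, and $x,y\in X(K)$. We put $x_n=f^n(x)$ and assume that these points are distinct. Then $h(x_n)\to\infty$. For $\delta>0$ we set
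$$\sN(\delta)=\{n\geq0\mid\la_y(x_n)\geq\delta\,h(x_n)\}.$$
Thus $\la_y(x_n)/h(x_n)\to0$ if and only if every $\sN(\delta)$ is finite. This property does not depend on the choice of $H$. Recall that a surjective endomorphism of a projective variety is finite.

\section{Arbitrary orbits}\label{secall}

Theorem \ref{thmall} follows from Remark \ref{remred} and the next two statements.

\begin{pro}\label{propre}
Let $f$ be a surjective endomorphism of $X$. Suppose that $\sN(\delta)$ is infinite for some $0<\delta\leq1$. Then for every $k\geq1$ there are a point $q_k\in f^{-k}(y)$ and an infinite set $\sN_k\subseteq\sN(\delta)$ such that
\begin{enumerate}
\item[(i)] $[K(q_k):K]\leq(4/\delta)^N$;
\item[(ii)] $x_{n-k}\to q_k$ as $n\to\infty$ in $\sN_k$.
\end{enumerate}
\end{pro}

\begin{lem}\label{lemnorth}
Let $f$ be int-amplified, and let $q_k\in f^{-k}(y)$, $k\geq1$, be points of bounded degree over $K$. Then some point $q$ equals $q_k$ for infinitely many $k$, and $y$ is periodic.
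\end{lem}

\begin{proof}[Proof of Proposition \ref{propre}]
Among the closed subsets of $X$ that contain $x_{n-k}$ for infinitely many $n\in\sN(\delta)$, choose a minimal one and call it $W$. It is irreducible. Its dimension $r$ is positive, because the $x_n$ are distinct. By minimality, the points $x_{n-k}\in W$ with $n\in\sN(\delta)$ form a generic sequence in $W$. In particular $W$ is the closure of a set of $K$-points, so it is a variety over $K$.

Put $V=f^k(W)$. The restriction $\pi:W\to V$ of $f^k$ is a finite surjective $K$-morphism. The function $\la_y$ is unbounded on $V$, so $y\in V$ by (H3). Also by (H3), the restriction of $\la_y$ to $V$ is a local height for the reduced point $y$ of $V$. Theorem \ref{thmlift} now gives $q_k$ and $\sN_k$, with $[K(q_k):K]\leq(4/\delta)^r\leq(4/\delta)^N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemnorth}]
Let $A$ and $f^*A-A$ be ample. Then $f^*A-(1+\eta)A$ is ample for a small rational number $\eta>0$. So there is a constant $C$ with
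$$h_A(f(z))\geq(1+\eta)h_A(z)-C\qquad\text{for all }z\in X(\Kb).$$
It follows that $h_A(z)\leq\max\{h_A(f(z)),C/\eta\}$. By induction, $h_A(q_k)\leq\max\{h_A(y),C/\eta\}$ for all $k$. By Northcott's theorem the $q_k$ take finitely many values. If $q_k=q_l$ with $k<l$, then $y=f^l(q_k)=f^{l-k}(y)$.
\end{proof}

\section{Generic orbits}\label{secgen}

In this section $X$ is smooth.

\subsection{Proof of Theorem \ref{thmmain}}
We need one fact on the growth of heights.

\begin{thm}[{Sano \cite[Theorem 1.1]{Sano}}]\label{thmsano}
Let $f$ be a surjective endomorphism of $X$, and suppose that $\alpha=\alpha_f(x)>1$. Then there are an integer $l\geq0$ and constants $C_1,C_2>0$ such that $C_1n^l\alpha^n\leq h(x_n)\leq C_2n^l\alpha^n$ for all $n\geq1$.
\end{thm}

By Remark \ref{remred}, the last assertion of Theorem \ref{thmmain} follows from the first. So assume that $\{x_n\mid n\in\sN(\delta)\}$ is Zariski dense. Put $D=\deg f$ and $t_k=\lfloor\alpha^k\rfloor$. We prove the following lemma at the end of this subsection.

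\begin{lem}\label{lemvol}
There is a constant $c>0$ such that, for every $k\geq1$, some $q_k\in f^{-k}(y)$ satisfies
\begin{equation}\label{eqvol}
e_{f^k}(q_k)\geq c\,D^k+c\,t_k\,\big(((f^k)^*H)^{N-1}\cdot H\big).
\end{equation}
\end{lem}

\noindent\emph{Step 1: $f$ is int-amplified.}
Pullback by $f^k$ is an automorphism of $N^1(X)_\R$, and a class is nef if and only if its pullback is nef. Let $H_k$ be the nef class with $(f^k)^*H_k=H$. We have $e_{f^k}(q_k)\leq D^k$, so \eqref{eqvol} gives
$$(H^{N-1}\cdot H_k)=D^{-k}\big(((f^k)^*H)^{N-1}\cdot H\big)\leq\frac1{c\,t_k}.$$
The right-hand side tends to $0$. Intersection with $H^{N-1}$ is positive on nonzero nef classes, so on the nef cone it is comparable to a norm. Hence $H_k\to0$.

Choose $k$ such that $H-H_k$ is ample. Its pullback $(f^k)^*H-H$ is ample as well. The ample divisor $A=\sum_{j=0}^{k-1}(f^j)^*H$ satisfies $f^*A-A=(f^k)^*H-H$. Thus $f$ is int-amplified.

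\smallskip
\noindent\emph{Step 2: $y$ is exceptional.}
By \eqref{eqvol} we have $e_{f^k}(q_k)\geq cD^k$. The local degrees of $f^k$ above $y$ add up to $D^k$, and conjugate points have equal local degrees. Hence $[K(q_k):K]\leq1/c$. By Lemma \ref{lemnorth}, the point $y$ is periodic, say of minimal period $\ell$, and there is a point $q$ with $q_k=q$ for infinitely many $k$.

Let $k_0$ be the first such $k$. Since $f^{k_0}(q)=y$, all the others have the form $k=k_0+j\ell$. For these,
$$c\,D^{k_0+j\ell}\leq e_{f^k}(q)=e_{f^{k_0}}(q)\,e_{f^\ell}(y)^j .$$
As $j$ is unbounded, $e_{f^\ell}(y)\geq D^\ell$. So $y$ accounts for the whole fiber of $f^\ell$ above $y$, that is, $f^{-\ell}(y)=\{y\}$. This proves Theorem \ref{thmmain}. \qed

\begin{proof}[Proof of Lemma \ref{lemvol}]
There are countably many proper closed subsets of $X_{\Kb}$. By avoiding them successively, we find an infinite set $\sN'\subseteq\sN(\delta)$ such that $(x_n)_{n\in\sN'}$ is generic. Fix $k$. The points $z_n=x_{n-k}$, for $n\in\sN'$ and $n>k$, also form a generic sequence, since $f^k$ maps proper closed subsets to proper closed subsets.

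The divisor $L=(f^k)^*H+t_kH$ is ample and globally generated. Put $C=C_2/C_1$. Theorem \ref{thmsano} gives $t_k\,h(x_{n-k})\leq C\,h(x_n)$. Therefore
$$h_L(z_n)=h(x_n)+t_k\,h(x_{n-k})+O(1)\leq(1+C)\,h(x_n)+O(1),$$
where the bounded terms may depend on $k$. For the scheme $Y=f^{-k}(y)$, (H3) gives
$$\la_Y(z_n)\geq\delta\,h(x_n)-O(1)\geq\frac{\delta}{1+C}\,h_L(z_n)-O(1).$$

By Proposition \ref{prokey}, there is a point $q_k\in Y$ with $e_{f^k}(q_k)\geq c\,(L^N)$, where $c=(\delta/(4+4C))^N$ does not depend on $k$. All terms in the binomial expansion of $(L^N)$ are positive. The first is $D^k(H^N)\geq D^k$, and the second is $Nt_k(((f^k)^*H)^{N-1}\cdot H)$. This gives \eqref{eqvol}.
\end{proof}

\begin{rem}\label{remfinite}
We recall the standard reason why an int-amplified $f$ has finitely many exceptional points. Their closure $Z$ satisfies $f(Z)=Z$. Every point of $Z$ has a single preimage, because this is a closed condition for a finite flat morphism. If $Z$ had a component $Z_0$ of dimension $r>0$, some $f^k$ would map $Z_0$ bijectively onto itself. Then $(((f^k)^*A)^r\cdot Z_0)=(A^r\cdot Z_0)$, which is impossible when $A$ and $(f^k)^*A-A$ are ample.
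\end{rem}

\subsection{Rational maps}
Let $f:X\dashrightarrow X$ be a dominant rational map over $K$. Say that $y$ is \emph{backward regular} if, for every $k$, there are open sets $U'\subseteq X$ and $U\ni y$ such that $f^k$ restricts to a finite surjective morphism $U'\to U$. The points considered in \cite[Theorem 1.8]{Mat25} have this property. Let $e_k(y)$ be the largest local degree of $U'\to U$ above $y$.

\begin{thm}\label{thmrat}
Suppose that the orbit of $x$ avoids the indeterminacy locus of $f$ and is generic, and that $y$ is backward regular. Then
$$\limsup_{n\to\infty}\frac{\la_y(x_n)}{h(x_n)}\leq4\,\inf_{k\geq1}\left(\frac{e_k(y)}{(H^N)\,(\deg f)^k}\right)^{1/N}.$$
In particular, the left-hand side is zero if $e(f;y)<\deg f$.
\end{thm}

\begin{proof}
Suppose that $\sN(\delta)$ is infinite. Let $W\subset X\times X$ be the closure of the graph of $f^k$, and let $\pi:W\to X$ be the second projection. The graph of $U'\to U$ is open and dense in $\pi^{-1}(U)$. It is also proper over $U$, so it equals $\pi^{-1}(U)$. Thus $\pi$ is finite over $U$, it has degree $(\deg f)^k$, and its local degrees above $y$ are those of $f^k$.

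The points $(x_{n-k},x_n)$, for $n\in\sN(\delta)$ and $n\geq k$, form a generic sequence in $W(K)$. Theorem \ref{thmlift}(i) gives $e_k(y)\geq(\delta/4)^N(H^N)(\deg f)^k$.
\end{proof}

\section{Zariski dense orbits}\label{secdense}

In this section $X$ is smooth of dimension $N\geq2$ and $f$ is polarized. We choose $H$ with $f^*H\sim dH$, so that $\deg f=d^N$ and $h\circ f=dh+O(1)$. Let $\Sigma_f$ be the set of periodic points $z\in X(\Kb)$ such that
$$e_{f^\ell}(z)>d^\ell,$$
where $\ell$ is the minimal period of $z$. This set is a union of cycles. Theorem \ref{thmsurf} follows from Remark \ref{remred} and the next two statements.

\begin{pro}\label{prodense}
If the orbit of $x$ is Zariski dense and $y\notin\Sigma_f$, then $\la_y(x_n)/h(x_n)\to0$.
\end{pro}

\begin{lem}\label{lemsigma}
If $N=2$, then $\Sigma_f$ is finite.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prodense}]
Suppose that $\sN(\delta)$ is infinite for some $0<\delta\leq1$. Take $q_k$ and $\sN_k$ from Proposition \ref{propre}, and $q$ from Lemma \ref{lemnorth}. Then $y$ is periodic, of minimal period $\ell$, and $e_{f^\ell}(y)\leq d^\ell$ because $y\notin\Sigma_f$. Fix $k_0$ with $q_{k_0}=q$.

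Let $Z$ be the Zariski closure of $\{x_n\mid n\in\sN(\delta/2)\}$, and put
$$Z_J=Z\cap f^{-\ell}(Z)\cap\dots\cap f^{-J\ell}(Z).$$
These closed sets decrease, so $Z_J=Z_{J+1}$ for some $J$. For this $J$ we have $f^\ell(Z_J)\subseteq Z_J$. We show that $Z_J$ meets the orbit.

Choose $k\geq k_0+J\ell$ with $q_k=q$. Then $\ell$ divides $k-k_0$. Let $j\in\{0,\ell,\dots,J\ell\}$. We have $f^{k-j}(q)=y$, so $x_{n-j}\to y$ as $n\to\infty$ in $\sN_k$. Along this sequence, the components of the scheme $f^{-j}(y)$ other than the one at $y$ have bounded local height. Also $e_{f^j}(y)\leq d^j$. So (H2), (H3) and \eqref{eqlength} give
$$\delta\,h(x_n)\leq\la_y(x_n)\leq d^j\,\la_y(x_{n-j})+O(1)\qquad(n\in\sN_k).$$
Since $h(x_n)=d^jh(x_{n-j})+O(1)$, we get $n-j\in\sN(\delta/2)$ for all large $n\in\sN_k$. This holds for each of the finitely many $j$, so $x_{n-J\ell}\in Z_J$ for some $n$.

It follows that all but finitely many points of the orbit lie in $\bigcup_{i=0}^{\ell-1}f^i(Z)$. The orbit is dense, so $Z=X$. As $\alpha_f(x)=d>1$, Theorem \ref{thmmain} shows that $y$ is exceptional. Then $e_{f^\ell}(y)=d^{N\ell}>d^\ell$, a contradiction.
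\end{proof}

\begin{proof}[Proof of Lemma \ref{lemsigma}]
Let $R$ be the ramification curve of $f$. Let $R_1,\dots,R_s$ be its non-periodic components, and let $\Gamma$ be the union of its periodic components and their images. Then $\Gamma$ is empty or a curve, and $f(\Gamma)=\Gamma$. So each cycle is either disjoint from $\Gamma$ or contained in it.

\smallskip
\noindent\emph{1) Cycles in $\Sigma_f$ disjoint from $\Gamma$.}
Let $\ell$ be the length of such a cycle. We have $e_f\leq d^2$ everywhere and $e_f=1$ outside $R$. So more than $\ell/2$ points of the cycle lie on $R$, and some $R_i$ contains more than $\ell/(2s)$ of them. The average time between consecutive visits to $R_i$ is then less than $2s$. Hence the cycle meets $R_i\cap f^{-a}(R_i)$ for some $1\leq a<2s$. These sets are finite, because $R_i$ is not periodic. So there are finitely many such cycles.

\smallskip
\noindent\emph{2) Cycles in $\Sigma_f$ contained in $\Gamma$.}
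On each component of $\Gamma$ the function $e_f$ is constant outside a finite set. Let $F$ be the union of these finite sets and of the singular locus of $\Gamma$. It suffices to show that a cycle contained in $\Gamma\setminus F$ does not lie in $\Sigma_f$.

Let $z$ be a point of such a cycle, let $\ell$ be its period, and let $\Gamma_0$ be the unique component of $\Gamma$ through $z$. Then $f^\ell(\Gamma_0)=\Gamma_0$. By multiplicativity, $e_{f^\ell}(z)$ equals the local degree of $f^\ell$ at a general point of $\Gamma_0$. In characteristic zero, this is the coefficient $m$ of $\Gamma_0$ in $(f^\ell)^*\Gamma_0$. Since $f_*H\equiv dH$,
$$m\,(H\cdot\Gamma_0)\leq(H\cdot(f^\ell)^*\Gamma_0)=d^\ell\,(H\cdot\Gamma_0).$$
Thus $e_{f^\ell}(z)\leq d^\ell$ and $z\notin\Sigma_f$.
\end{proof}

\section{The size of coordinates}\label{seccoord}

\begin{proof}[Proof of Corollary \ref{corcoord}]
Let $y_0,\dots,y_N$ be the coordinate points, and let $v$ be the real place. For a point $a=[a_0:\dots:a_N]$ we may take
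$$\la_{y_i}(a)=\log\max_j|a_j|-\log\max_{j\neq i}|a_j|.$$
Hence $\log M_n-\log M'_n=\max_i\la_{y_i}(x_n)$, while $\log M_n=h(x_n)+O(1)$. Now apply Theorem \ref{thmall} or Theorem \ref{thmmain}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corplane}]
By Xie's theorem \cite{Xie}, for every polynomial endomorphism of $\A^2_{\overline\Q}$, the times at which an orbit meets a given curve form a finite union of arithmetic progressions. If this set is infinite, the orbit lies in finitely many curves. So the dense orbit of $x$ is generic.

Let $d$ be the degree of the polynomials defining $f$, and let $\ell_\infty$ be the line at infinity. The leading forms of $f$ have no common zero other than the origin. So there is a constant $b>0$ with $\|f(z)\|_v\geq b\|z\|_v^d$ whenever $\|z\|_v$ is large. Since the orbit is unbounded, $\log\|x_n\|_v\geq b'd^n$ for some $b'>0$ and all large $n$. On the other hand, $h(x_n)=O(d^n)$. Hence there is $\kappa>0$ with
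\begin{equation}\label{eqescape}
\la_{\ell_\infty}(x_n)=\log\|x_n\|_v\geq\kappa\,h(x_n)\qquad\text{for all large }n.
\end{equation}

Let $C\subset\PP^2$ be the divisor of the homogenization of $P$, and put $Y=C\cap\ell_\infty$. This is a zero-dimensional scheme. Its points are not exceptional for $f_\infty$, so they are not exceptional for $f$. By Theorem \ref{thmmain} and (H2),
$$\min\{\la_C(x_n),\la_{\ell_\infty}(x_n)\}=o(h(x_n)).$$
By \eqref{eqescape}, for large $n$ the minimum is $\la_C(x_n)$, and it is $o(\log\|x_n\|_v)$. This is the assertion, because
$$\la_C(x_n)=\deg P\cdot\log\|x_n\|_v-\log|P(x_n)|_v+O(1).\qedhere$$
\end{proof}

\begin{exe}\label{exsharp}
Let $f([a:b:c])=[a^2:b^2:c^2]$ on $\PP^2_\Q$, and let $v$ be the real place.

First take $x=[2:3:1]$. The numbers $2^i3^j$ are distinct, so every nonzero polynomial has a single dominant monomial along the orbit. Hence the orbit is generic. At the exceptional point $y=[0:1:0]$ we have
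$$\la_y(x_n)/h(x_n)\to1-\log2/\log3>0 .$$

Now take $x=[2:2:1]$, whose orbit lies on a line. The point $y=[1:1:0]$ is fixed, and it is not exceptional since $f([1:-1:0])=y$. Here $\la_y(x_n)/h(x_n)\to1$.
\end{exe}

\end{document}
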